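\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,palatino}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Periodic Reeb orbits without overtwisted disks]{Periodic Reeb orbits on singular contact manifolds without overtwisted disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miranda and Oms proved that a closed $b^m$-contact $3$-manifold which is $\R^+$-invariant near its critical set $Z$ has periodic Reeb orbits away from $Z$, provided that it is overtwisted. We show that the overtwisted disk is not needed. Every component of the dividing set of $Z$ gives its own one-parameter family of periodic orbits approaching $Z$, and this count is optimal. In every higher dimension we find such a family whenever the positive or the negative region of $Z$ has non-zero positive symplectic homology. Nothing is assumed away from $Z$, and the results hold for any open contact manifold with an $\R^+$-invariant end. Dropping the homological condition would prove the Weinstein conjecture for all Liouville fillable contact manifolds.
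\end{abstract}

\maketitle

\section{Introduction}

According to the Weinstein conjecture, every Reeb flow on a closed manifold has a periodic orbit. In dimension $3$ this was proved by Hofer \cite{Hofer} for overtwisted structures and by Taubes \cite{Taubes} in general. On open manifolds the statement is false, and one asks which conditions at infinity restore it. The $b^m$-contact manifolds of \cite{MO18} are a natural testing ground. Their contact form has a pole of order $m$ along a hypersurface $Z$, the \emph{critical set}, which plays the role of infinity.

Miranda and Oms \cite[Theorems 8.2 and 8.9]{MO} carried Hofer's argument over to this setting. They consider a closed $b^m$-contact $3$-manifold whose form is $\R^+$-invariant near $Z$ and which has an overtwisted disk in $M\setminus Z$. They find either a periodic orbit in $M\setminus Z$ or a family of periodic orbits approaching $Z$, and these orbits are contractible. Del Pino and Witte \cite{dPW} extended this to all dimensions by means of the foliated Weinstein conjecture \cite{dPP}. They also treat forms which are not invariant, in which case the orbit may lie on $Z$. All these theorems rest on the overtwisted disk. For general $b$-contact forms, $M\setminus Z$ may contain neither periodic nor singular periodic orbits \cite{FMOP}.

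We prove that in dimension $3$ invariance alone forces periodic orbits, and that the second alternative of Miranda and Oms always occurs. The leading coefficient of the form vanishes on a non-empty hypersurface $\Gamma\subset Z$, the \emph{dividing set}. Each component of $\Gamma$ gives a different one-parameter family of periodic orbits approaching $Z$, on either side of $Z$ (Theorem \ref{thm:three}). There need not be any other periodic orbit (Proposition \ref{prop:model}). The proof is elementary and needs no non-degeneracy assumption.

In higher dimensions $\Gamma$ cuts $Z$ into two Liouville manifolds $Z_+$ and $Z_-$. We prove that there is a family of periodic orbits approaching $Z$ as soon as one of them has non-zero positive symplectic homology $SH^+$ over some field (Theorem \ref{thm:high}). This is the usual Floer-theoretic criterion for the Weinstein conjecture on $\Gamma$, and we know of no Liouville manifold which fails it. We do not prove the statement without this condition in dimension $5$ or more. We do show that the unconditional statement in dimension $2n+1$ implies the Weinstein conjecture for Liouville fillable manifolds of dimension $2n-1$ (Corollary \ref{cor:between}). Unlike the orbits which come from an overtwisted disk, ours cannot always be chosen contractible.

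The difficulty in higher dimensions is that a periodic orbit on $Z$ usually drifts in the normal direction, so that it does not close up away from $Z$. Moreover the end $\R\times Z$ comes with no filling. We therefore work in a symplectization, following the idea of Albers, Fuchs and Merry \cite{AFM} (see also \cite{MN}) that the absence of contractible Reeb orbits can replace a filling. The new step is to choose Hamiltonians whose Floer cylinders are confined to a part of the symplectization that involves only $Z_+$. The closest work in spirit is Avdek's computation \cite{Avdek} of the contact homology of $\R\times Z$ from the two fillings of $\Gamma$. We use neither that computation nor virtual techniques.

\textbf{Organization of this article:} Section \ref{sec:prelim} reduces the problem to the cylinder $\R\times Z$. Section \ref{sec:review} lists the facts from Floer theory that we use. Dimension $3$ is treated in Section \ref{sec:three}, which is independent of Section \ref{sec:review}, and arbitrary dimensions in Section \ref{sec:high}. In Section \ref{sec:conj} we discuss sharpness and the statement that remains open.

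\section{Preliminaries: $b^m$-contact forms and invariant ends}\label{sec:prelim}

Let $M$ have dimension $2n+1\geq 3$, and let $Z\subset M$ be a non-empty closed hypersurface with a tubular neighbourhood and a normal coordinate $z$. A \emph{$b^m$-contact form} is a contact form $\alpha$ on $M\setminus Z$ which can be written near $Z$ as
$$\alpha=u\,\frac{dz}{z^m}+\beta,$$
where $u$ and $\beta$ are smooth across $Z$ and $z^m\alpha\wedge(d\alpha)^n$ extends to a volume form near $Z$. It is \emph{$\R^+$-invariant} near $Z$ if $u$ and $\beta$ can be taken to be pulled back from $Z$, see \cite[Remark 8.5]{MO}.

From now on $u$ and $\beta$ denote the restrictions to $Z$. Whether or not $\alpha$ is invariant, its \emph{cylindrical model} is the form
\begin{equation}\label{eq:model}
\alpha_0=u\,ds+\beta\quad\text{on }\R\times Z.
\end{equation}
We have $\alpha_0\wedge(d\alpha_0)^n=ds\wedge\Theta$, where
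$$\Theta=(u\,d\beta+n\,\beta\wedge du)\wedge(d\beta)^{n-1}.$$
The same computation gives $z^m\alpha\wedge(d\alpha)^n=dz\wedge\Theta$ along $Z$. Hence $\Theta$ is a volume form and $\alpha_0$ is a contact form.

As in convex hypersurface theory \cite{Giroux}, put $\Gamma=\{u=0\}$ and $Z_\pm=\{\pm u>0\}$. The formula for $\Theta$ shows that $0$ is a regular value of $u$, that $\beta|_\Gamma$ is a contact form, and that $d(\beta/|u|)$ is symplectic on $Z_\pm$. A closed manifold has no exact symplectic form, so $u$ changes sign on every component of $Z$. In particular \emph{every component of $Z$ meets $\Gamma$}.

Write the Reeb vector field as $R_{\alpha_0}=\kappa\,\partial_s+Y$, with $\kappa\in C^\infty(Z)$ and $Y$ a vector field on $Z$. Its defining equations read
\begin{equation}\label{eq:reeb}
Y(u)=0,\qquad \iota_Yd\beta=\kappa\,du,\qquad \kappa u+\beta(Y)=1.
\end{equation}
Along $Z$ the $b^m$-Reeb vector field of $\alpha$ is $\kappa z^m\partial_z+Y$, so $Y$ generates the Reeb dynamics on the critical set.

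\begin{definition}
The \emph{mean drift} of a non-constant $T$-periodic orbit $\gamma$ of $Y$ is $\frac1T\int_0^T\kappa(\gamma(t))\,dt$.
\end{definition}

The periodic Reeb orbits of $\alpha_0$ are exactly the lifts of the orbits of mean drift zero. The lifts of one such orbit differ by translations in $s$, and we call them a \emph{family}.

If $\alpha$ is $\R^+$-invariant, the substitution $ds=dz/z^m$ identifies a collar on either side of $Z$ with a half-infinite part of $(\R\times Z,\alpha_0)$. A family for $\alpha_0$ therefore gives, on either side, a one-parameter family of periodic Reeb orbits in $M\setminus Z$ which converge to a periodic orbit on $Z$. Likewise an $\R^+$-invariant end of an open contact manifold, as in \cite[Section 8]{MO}, is a half-infinite part of a cylinder \eqref{eq:model} over a closed manifold. So in both cases it is enough to study $\alpha_0$.

\begin{example}\label{ex:torus}
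The form $\sin\phi\,\frac{dx}{\sin x}+\cos\phi\,dy$ on $\mathbb T^3$ has the model $\sin\phi\,ds+\cos\phi\,dy$, with Reeb vector field $\sin\phi\,\partial_s+\cos\phi\,\partial_y$. There are exactly two families, lying over the two dividing circles $\{\sin\phi=0\}$, and neither is contractible. This form appears in \cite[Example 6.8]{MO} as one without periodic orbits away from $Z$, but the orbits with $\sin\phi=0$ are overlooked there.
\end{example}

\section{Review of classical results in Floer theory}\label{sec:review}

\subsection{Floer's equation}
Let $S^1=\R/\Z$. On a manifold with symplectic form $\omega=d\lambda$ we set $\iota_{X_H}\omega=-dH$ and
$$\A_H(x)=\int_{S^1}x^*\lambda-\int_{S^1}H_t(x(t))\,dt.$$
Almost complex structures are $\omega$-compatible. A \emph{Floer cylinder} is a solution $v(\tau,t)$, defined on $\R\times S^1$, of
\begin{equation}\label{eq:floer}
\partial_\tau v+J(\partial_tv-X_H)=0
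\end{equation}
which converges to $1$-periodic orbits as $\tau\to\pm\infty$. Both $H$ and $J$ may depend on $t$, and on $\tau$ in a compact interval, and we always require $\partial_\tau H\leq0$. The action of $v(\tau,\cdot)$ is then non-decreasing in $\tau$, and the energy $\int|\partial_\tau v|^2$ is at most the difference of the asymptotic actions. Differentials and continuation maps go from $\tau=+\infty$ to $\tau=-\infty$. Coefficients lie in a fixed field.

\subsection{Positive symplectic homology}
We refer to \cite{Viterbo,Seidel,CO}. Let $W$ be the completion of a Liouville domain with boundary $\Gamma$. The Liouville flow embeds $(0,\infty)\times\Gamma$ in $W$. We write $\rho$ for the first coordinate, extended by zero to $W$.

Let $k$ be a convex function which vanishes near $0$ and is affine at infinity, with a slope $\mu>0$ that is not the period of a Reeb orbit of $\Gamma$. The non-constant $1$-periodic orbits of $k(\rho)$ have positive action and fill a compact subset of $\{0<k'<\mu\}$. An \emph{admissible} Hamiltonian $K\geq0$ is a small time-dependent perturbation of $k(\rho)$, supported near this subset, whose orbits of positive action are non-degenerate. Its other orbits are constant and have action zero. The orbits of positive action generate a Floer complex $CF^+(K)$ with homology $HF^+(K)$.

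For $K_1\leq K_2$ there is a continuation map $HF^+(K_1)\to HF^+(K_2)$, which is an isomorphism if the slopes agree. The direct limit is $SH^+(W)$. Keeping only the orbits in a set $c$ of free homotopy classes gives a summand $SH^+_c(W)$. A given element of the limit comes from every admissible Hamiltonian of large enough slope, so we have the following.

\begin{proposition}\label{prop:SH}
Assume that $SH^+_c(W)\neq0$, and let $L>0$. There is an admissible $K_1$ which vanishes on $\{\rho\leq 2L\}$ and such that $HF^+_c(K_1)\to HF^+_c(K_2)$ is non-zero for every admissible $K_2\geq K_1$.
\end{proposition}

\begin{example}\label{ex:SH}
There is an exact triangle relating $H^*(W)$, $SH(W)$ and $SH^+(W)$. Hence $SH^+(W)\neq0$ whenever $SH(W)$ and $H^*(W)$ have different total dimensions. This covers the following cases.
\begin{enumerate}
\item $SH(W)=0$. Examples are subcritical and flexible Weinstein manifolds \cite{Cieliebak,MS} and all Liouville fillings of the standard sphere \cite[Section 6]{Seidel}. Here the contractible summand of $SH^+(W)$ is already non-zero.
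\item $SH(W)$ is infinite-dimensional.
\item $W=T^*Q$ for any closed manifold $Q$ of positive dimension. Over $\Z/2$, $SH(W)$ is the homology of the free loop space \cite{Abouzaid}, which is strictly larger than that of $Q$.
\end{enumerate}
\end{example}

\subsection{Finite energy planes}
Let $(N,\alpha)$ be a closed contact manifold, and give $\R\times N$ the form $d(e^y\alpha)$. A \emph{cylindrical} almost complex structure is invariant under translation in $y$, preserves $\ker\alpha$ and sends $\partial_y$ to $R_\alpha$. The \emph{Hofer energy} of a holomorphic curve $v$ is the supremum of $\int v^*d(\varphi(y)\alpha)$ over all non-decreasing $\varphi:\R\to[0,1]$. The integrand is non-negative.

\begin{theorem}[\cite{Hofer}, see also \cite{BEHWZ}]\label{thm:hofer}
If $\R\times N$ contains a non-constant holomorphic plane of finite Hofer energy, then $\alpha$ has a contractible periodic Reeb orbit.
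\end{theorem}

\section{Periodic orbits approaching the critical set in dimension $3$}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $Z$ be a closed surface and $\alpha_0=u\,ds+\beta$ a contact form on $\R\times Z$. Every component of $\Gamma$ is isotopic in $Z$ to a periodic orbit of $Y$ of mean drift zero, and different components give different orbits.

Consequently, if a $b^m$-contact form on a $3$-manifold is $\R^+$-invariant near its closed critical set $Z$, then on either side of $Z$ there are at least as many one-parameter families of periodic Reeb orbits approaching $Z$ as there are components of $\Gamma$. At least one family approaches each component of $Z$. The same count holds in every $\R^+$-invariant end of an open contact $3$-manifold.
\end{theorem}

We push a dividing circle through the level sets of $u$, in both directions, until it runs into a critical point. The mean drift has opposite signs at the two extremes.

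\begin{proof}
Equations \eqref{eq:reeb} give $\iota_Y\Theta=du$, as observed in \cite{MO18}. So the zero set of $Y$ is the set $\Crit(u)$ of critical points of $u$, and there $\kappa=1/u$.

Fix a metric on $Z$ and let $\psi^p$ be the flow of $\nabla u/|\nabla u|^2$ on $Z\setminus\Crit(u)$. Let $\gamma_0$ be a component of $\Gamma$, and let $(p_-,p_+)\ni0$ be the largest open interval of times for which $\psi^p$ is defined on all of $\gamma_0$. Then $\gamma_p=\psi^p(\gamma_0)$ is an embedded circle of regular points on which $u=p$. In particular $p_\pm$ are finite, and $\gamma_p$ is a periodic orbit of $Y$. Its minimal period $T(p)$ and its mean drift $D(p)$ are continuous in $p$. The flow $\psi$ exists for a uniform time on each compact subset of $Z\setminus\Crit(u)$, so maximality gives
\begin{equation}\label{eq:dist}
\dist(\gamma_p,\Crit(u))\to0\quad\text{as }p\to p_\pm.
\end{equation}

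Let $\nu_p$ be the $Y$-invariant probability measure on $\gamma_p$, so that $D(p)=\int\kappa\,d\nu_p$. Choose $p_k\to p_+$ such that $\nu_{p_k}$ converges weakly to a probability measure $\nu$. Its support lies in $\{u=p_+\}$. We claim that it also lies in $\Crit(u)$.

Suppose that $x$ is a regular point in the support. Take an open flow box $U$ for $Y$ around $x$, of time length $\ell$, with $u$ as the transverse coordinate. Each $\gamma_p$ meets $U$ in at most one segment, so $\nu_p(U)\leq\ell/T(p)$. Since $\liminf\nu_{p_k}(U)\geq\nu(U)>0$, the periods $T(p_k)$ are bounded by some $T$. Since $x$ is in the support of $\nu$, there are points $x_k\in\gamma_{p_k}$ converging to $x$. The circles $\gamma_{p_k}$ therefore eventually lie in any given neighbourhood of the orbit segment of $x$ over $[0,T]$. This segment is compact and disjoint from $\Crit(u)$, which contradicts \eqref{eq:dist} and proves the claim.

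It follows that $D(p_k)\to\int\kappa\,d\nu=1/p_+>0$. In the same way $D$ tends to $1/p_-<0$ along a sequence converging to $p_-$. Hence $D(p)=0$ for some $p$. The orbit $\gamma_p$ determines $p$, and so it determines $\gamma_0=\psi^{-p}(\gamma_p)$. Thus different components give different orbits. The remaining assertions follow from Section \ref{sec:prelim}.
\end{proof}

\section{Periodic orbits approaching the critical set in any dimension}\label{sec:high}

We give $Z_\pm$ the Liouville forms $\beta/|u|$. Lemma \ref{lem:product} below shows that they are completions of Liouville domains, so $SH^+(Z_\pm)$ is defined. It is the direct sum of the groups of the components.

\begin{theorem}\label{thm:high}
Let $Z$ be a closed manifold of dimension $2n\geq2$ and $\alpha_0=u\,ds+\beta$ a contact form on $\R\times Z$. Assume that $SH^+(Z_+)\neq0$ or $SH^+(Z_-)\neq0$ over some field. Then $\alpha_0$ has a periodic Reeb orbit. If the summand of the loops contractible in $Z$ is non-zero, then $\alpha_0$ has a contractible one.

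Consequently, a $b^m$-contact form which is $\R^+$-invariant near $Z$ and has this model admits, on either side of $Z$, a one-parameter family of periodic Reeb orbits approaching $Z$. Every $\R^+$-invariant end with this model contains such a family as well.
\end{theorem}

For instance, it is enough that one component of $Z\setminus\Gamma$ be as in Example \ref{ex:SH}. We will prove a more general statement, in which the form is only periodic in $s$. Put $N=S^1\times Z$. We regard a free homotopy class $c$ of loops in $Z$ also as a class in $N$, with winding number zero around $S^1$, and as a set of classes in $Z_+$. Periodic orbits may be multiply covered.

\begin{theorem}\label{thm:circle}
Assume that $SH^+_c(Z_+)\neq0$. For every smooth $f:N\to(0,\infty)$, the contact form $\alpha=f\alpha_0$ has a periodic Reeb orbit which is contractible or lies in the class $c$.
\end{theorem}

Orbits of both kinds lift to periodic orbits in $\R\times Z$, and the reflection $s\mapsto-s$ exchanges the roles of $Z_+$ and $Z_-$. So Theorem \ref{thm:high} follows by taking $f=1$.

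Here is the plan of the proof. We work in the symplectization
$$X=(0,\infty)\times N,\qquad\lambda=r\alpha_0=q\alpha,\qquad q=r/f.$$
Translation in $s$ is generated by the function $p=ru$, and the region $\{p>0\}$ is an open subset of $T^*S^1\times Z_+$. We build Hamiltonians $H_1\leq G\leq H_2$, as in the sandwich arguments of \cite{Viterbo,BPS}. The orbits of $G$ above a certain action detect Reeb orbits of $\alpha$. We add to all three a small term which makes the orbits of $H_1$ and $H_2$ wind around $S^1$, except at one positive value of $p$ and near the negative end. The continuation map from $H_1$ to $H_2$ can then be computed in $T^*S^1\times Z_+$, and it is non-zero. This forces $G$ to have an orbit.

\subsection{Necessary lemmas}
We use coordinates $(s,p)$ on $T^*S^1$, with the Liouville form $p\,ds$ and the complex structure $i\partial_p=\partial_s$. The first lemma is a version in $X$ of Giroux's description of $Z_\pm$ as ideal Liouville domains \cite{Giroux2}.

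\begin{lemma}[Product charts]\label{lem:product}
There is a continuous function $\rho:X\to[0,\infty)$, independent of $s$ and homogeneous of degree one in $r$, such that $|\rho-r|\leq C_0|p|$ for some constant $C_0$. The manifold $X$ is covered by three charts which preserve $s$ and $p$:
\begin{align*}
\{\pm p>0\}&\cong\{(s,p)\in T^*S^1:\pm p>0\}\times Z_\pm, & \lambda&=p\,ds+\beta/|u|,\\
\{\rho>0\}&\cong T^*S^1\times\big((0,\infty)_\rho\times\Gamma\big), & \lambda&=p\,ds+\rho\,\beta|_\Gamma.
\end{align*}
The transition maps are $\mathrm{id}\times e_\pm$, where $e_\pm:(0,\infty)\times\Gamma\to Z_\pm$ are embeddings. They exhibit $Z_\pm$ as completions of Liouville domains with boundary $(\Gamma,\beta|_\Gamma)$ and radial function $\rho$. The projections $\{\pm p>0\}\to Z_\pm$ given by the charts are homotopic to the obvious ones.
\end{lemma}

\begin{proof}
Consider $\sigma=r\beta$ on $(0,\infty)\times Z$. Since $d\lambda=dp\wedge ds+d\sigma$ is symplectic, $dp\wedge(d\sigma)^n$ is a volume form. So there is a unique vector field $V$ with $\iota_Vd\sigma=0$ and $dp(V)=1$. From $\sigma=\iota_{r\partial_r}d\sigma$ we get $\sigma(V)=0$, and hence $\mathcal L_V\sigma=0$.

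Both $p$ and $\sigma$ are homogeneous of degree one. Therefore dilations permute the flow lines of $V$, and $dr(V)$ is a function on $Z$. Put $C_0=\max|dr(V)|$. Along a flow line, parametrized by $p$, the function $r$ is $C_0$-Lipschitz and $r\geq|p|/\max|u|$. A flow line can thus cease to exist only when $p$ and $r$ both tend to $0$.

Define $\rho(x)$ as the limit of $r$ along the flow line of $x$ as $p\to0$. It is homogeneous and $|\rho-r|\leq C_0|p|$. For $\theta\in(0,1)$, the value of $r$ on this flow line at the level $\theta p(x)$ is continuous in $x$ and differs from $\rho(x)$ by at most $C_0\theta|p(x)|$. So $\rho$ is continuous. We have $\rho(x)>0$ exactly when the flow line meets $\{p=0\}=(0,\infty)\times\Gamma$, and then the flow line is complete.

The levels $\{p=\pm1\}$ are the graphs $r=1/|u|$ over $Z_\pm$, and $\sigma=\beta/|u|$ on them. Flowing out of the levels $p=\pm1$ and $p=0$ gives the three charts, and $e_\pm$ is the flow from the level $0$ to the level $\pm1$. The flow also gives the homotopy in the last assertion. Finally, the subset $\{\rho\leq1\}$ of the level $\pm1$ is closed, and on it $1/\max|u|\leq r\leq1+C_0$. It is therefore a compact Liouville domain, and its complement is $e_\pm((1,\infty)\times\Gamma)$.
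\end{proof}

For $\ell>0$ we define the box $B(\ell)=\{|p|\leq\ell,\ \rho\leq\ell\}$. By the lemma, $\max(|p|,\rho)$ is bounded above and below by positive multiples of $q$. So the boxes form a basis of neighbourhoods of the negative end of $X$, and $B(\ell)\cap\{q\geq q_0\}$ is compact for every $q_0>0$.

The next lemma is a variant of the integrated maximum principle of \cite{AS}. It relies on the fact that $ds$ is a closed form on all of $X$.

\begin{lemma}[Barriers]\label{lem:barrier}
Assume that on a slab $\{p_0<p<p_1\}$ the map $(s,p):X\to T^*S^1$ is $(J,i)$-holomorphic and sends $X_H$ to $\theta\partial_s$, for a constant $\theta$. If both asymptotic orbits of a Floer cylinder $v$ lie in $\{p\geq p_1\}$, or both lie in $\{p\leq p_0\}$, then so does $v$.
\end{lemma}

\begin{proof}
We treat the first case, the second being symmetric. Put $P=p\circ v$ and let $p'\in(p_0,p_1)$ be a regular value of $P$. If the compact surface $\Sigma=\{P\leq p'\}$ is non-empty, then so is its boundary. Near $\partial\Sigma$, equation \eqref{eq:floer} gives
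$$v^*ds-\theta\,dt=\partial_\tau P\,dt-\partial_tP\,d\tau.$$
The integral of the right-hand side over $\partial\Sigma$ is the outward flux of $\nabla P$, which is positive. The left-hand side is a closed form on $\Sigma$, so its integral vanishes. Hence $\Sigma$ is empty. Now let $p'$ tend to $p_1$.
\end{proof}

Fix a cylindrical almost complex structure $J_\alpha$ for $\alpha$, with $y=\log q$. The following is an analogue, in a window of positive actions, of the compactness theorem of \cite{AFM}.

\begin{lemma}[No escape to the negative end]\label{lem:end}
Assume that $\alpha$ has no contractible periodic Reeb orbit. Let $0<q_0<q_1$ and $0<a<a'$. Consider a set of data $(H,J)$ which equal $(0,J_\alpha)$ on $\{q\leq q_0\}$ and are uniformly $C^\infty$-bounded on $\R\times S^1\times\{q_0\leq q\leq q_1\}$. Then their Floer cylinders which lie in $\{q\leq q_1\}$ and have asymptotic actions in $[a,a']$ are contained in one compact subset of $X$, and have uniformly bounded gradients.
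\end{lemma}

\begin{proof}
Let $v$ be such a cylinder. Its energy is at most $a'-a$. Its asymptotic orbits avoid $\{q\leq q_0\}$, because every orbit meeting this set is constant and has action zero.

We first bound the Hofer energy of $v$ in the negative end. Put $y_0=\log q_0$ and $U=v^{-1}\{y\leq y_0\}$, which is compact. Given a non-decreasing $\varphi:\R\to[0,1]$, choose a non-decreasing $\psi$ equal to $e^{y_0-2}\varphi$ for $y\leq y_0-1$ and to $e^y$ for $y\geq y_0-\frac12$. The form $v^*(\psi(y)\alpha-\lambda)$ has compact support in the interior of $U$, and $v$ is holomorphic on $U$. By Stokes' theorem,
\begin{equation}\label{eq:hoferenergy}
e^{y_0-2}\int_{v^{-1}\{y\leq y_0-1\}}v^*d(\varphi\alpha)\leq\int_Uv^*d(\psi\alpha)=\int_Uv^*d\lambda\leq a'-a.
\end{equation}

Next we bound $|dv|$ in a product metric on $X=\R_y\times N$. Suppose that $|dv_k(z_k)|\to\infty$ for some cylinders $v_k$ and points $z_k$. By Hofer's lemma we may move the $z_k$ and rescale around them, so as to obtain maps on disks exhausting $\mathbb C$ whose gradients are at most $2$ and equal to $1$ at the origin. After passing to a subsequence there are two cases.

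If $y(v_k(z_k))\to-\infty$, we translate the rescaled maps in $y$. A subsequence converges in $C^\infty_{\mathrm{loc}}$ to a non-constant $J_\alpha$-holomorphic plane. The set of functions $\varphi$ is invariant under translation, so \eqref{eq:hoferenergy} bounds the Hofer energy of this plane. This contradicts Theorem \ref{thm:hofer}.

If $y(v_k(z_k))$ is bounded, a subsequence converges to a non-constant plane in $\{q\leq q_1\}$ of finite symplectic area. It is holomorphic for a compatible $J$ equal to $J_\alpha$ on $\{q\leq q_0\}$. In the metric $d\lambda(\cdot,J\cdot)$ the form $\lambda$ is bounded on $\{q\leq q_1\}$, since $|\lambda|=\sqrt q$ on $\{q\leq q_0\}$. Let $l(R)$ be the length in this metric of the image of the circle of radius $R$. The integral $\int_0^\infty l(R)^2\,dR/(2\pi R)$ is at most the area, so $l(R_k)\to0$ for some $R_k\to\infty$. By Stokes' theorem the area is zero, which is again a contradiction.

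The loops $v(\tau,\cdot)$ therefore have length at most some constant $\ell$ in the product metric. If one of them contains a point with $y=y_1\leq y_0-\ell$, then it lies in $\{y\leq y_1+\ell\}$, where $H=0$. Its action is then at most a constant times $e^{y_1}$. As the action is at least $a>0$, this bounds $y_1$ from below.
\end{proof}

\subsection{Proof of Theorem \ref{thm:circle}}
Assume that $\alpha$ has no periodic Reeb orbit which is contractible or lies in $c$. Below, an \emph{orbit} of a Hamiltonian on $X$ is a $1$-periodic orbit in the class $c$.

\medskip
\underline{Step 1}: the Hamiltonians.

Choose $0<\eta<L$ with $B(\eta)\subset\{q<1\}$ and $\{q\leq2\}\subset B(L/2)$. Let $K_1$ be given by Proposition \ref{prop:SH} for $W=Z_+$, and let $C>0$ exceed the actions of all its $1$-periodic orbits. Choose an admissible $K_2$ which on $\{\rho\geq\eta\}$ is affine in $\rho$ and satisfies $K_2\geq K_1+C$. Then $K_2\geq K_1$ everywhere. Fix $a>0$ smaller than all the positive actions of $K_1$ and $K_2$. Fix $\delta\in(0,\eta/6)$ such that $K_2=0$ on $\{\rho\leq3\delta\}$.

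We pull back $K_1$ and $K_2$ to $\{\rho>0\}\subset X$ by the chart of Lemma \ref{lem:product}, and extend them by zero to smooth functions on $X$. In each of the three charts they depend only on the second factor and on time. We also choose the following smooth functions:
\begin{itemize}
\item a non-decreasing $g(q)$, equal to $0$ for $q\leq1$ and to $C$ for $q\geq2$;
\item an even $w(p)$, non-decreasing in $|p|$, equal to $0$ for $|p|\leq6\delta$ and to $C$ for $|p|\geq\eta$;
\item a Morse function $h_0$ on $T^*S^1$, equal to $|p-4\delta|$ outside the annulus $A=\{3\delta<p<5\delta\}$, whose critical points lie on $\{p=4\delta\}$;
\item a function $h$ on $X$, equal to $h_0(s,p)$ outside $B(\delta)$ and to $0$ for small $q$.
\end{itemize}
For small $\epsilon>0$ put
$$H_1=\epsilon h+K_1,\qquad G=H_1+g(q),\qquad H_2=\epsilon h+w(p)+K_2.$$
On $B(\eta)$ we have $g=0$. Outside $B(\eta)$ we have $w=C$ or $K_2-K_1\geq C$. Hence $H_1\leq G\leq H_2$. All three vanish near the negative end.

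\medskip
\underline{Step 2}: the orbits.

We claim that the following holds for all small $\epsilon$.
\begin{enumerate}
\item[(a)] For $k=1,2$, the orbits of $H_k$ of action at least $a$ are the pairs $(e,x)$ in the chart $\{p>0\}$, where $e\in\Crit(h_0)$ and $x$ is a generator of $CF^+_c(K_k)$. They are non-degenerate and their actions exceed $a$. For $k=1$ their actions are less than $C$.
\item[(b)] $G$ has no orbit of action at least $a$.
\end{enumerate}

Near $\partial B(2\delta)$ we have $X_{H_k}=-\epsilon\partial_s$, so this boundary is invariant. An orbit inside $B(2\delta)$ is an orbit of $\epsilon h$. Its action $\epsilon\int(r\partial_rh-h)\,dt$ is $O(\epsilon)$, and so it is less than $a$.

An orbit outside $B(2\delta)$ projects to a $1$-periodic orbit of $\epsilon h_0$ or $\epsilon h_0+w$ in $T^*S^1$, with winding number zero. Outside $A$ these two flows preserve $p$. They have $\dot s\geq\epsilon$ for $p\geq5\delta$ and $\dot s\leq-\epsilon$ for $p\leq3\delta$. So the projection lies in $A$. There $w=0$ and $\epsilon h_0$ is $C^2$-small, so the projection is a critical point $e$, which is non-degenerate as an orbit. The orbit is thus a pair $(e,x)$, of action $\A_{K_k}(x)-\epsilon h_0(e)$. This proves (a).

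Near $\partial B(L)$ we have $G=\epsilon h_0+C$. The flow of this function preserves $\rho$ and the set $\{|p|\leq L\}$, so $\partial B(L)$ is invariant. Outside $B(L)$ we have $G=H_1+C$, and by (a) the orbits there have action less than $a$. Inside $B(L)$ we have $G=\epsilon h+g(q)$. Suppose that there are orbits in $B(L)$ of action at least $a$ for a sequence $\epsilon\to0$. They avoid a fixed neighbourhood of the negative end on which $h$ and $g$ vanish. By the Arzel\`a--Ascoli theorem a subsequence converges to an orbit of $g(q)$ in the class $c$, with action $qg'(q)-g(q)\geq a$. Then $g'(q)>0$, and the limit is a Reeb orbit of $\alpha$ of period $g'(q)$ in the class $c$. This was excluded, so (b) holds.

From now on $\epsilon\in(0,1)$ is fixed so that (a) and (b) hold.

\medskip
\underline{Step 3}: Floer homology in $X$.

Choose a $t$-dependent almost complex structure $j$ on $T^*S^1$ which equals $i$ outside $A$ and is regular for $\epsilon h_0$. Choose almost complex structures $J_\pm$ on $Z_\pm$ which agree on $\{\rho\geq\delta/2\}$ and are of contact type there, meaning that $d\rho\circ J_\pm=-\rho\beta|_\Gamma$. The products $j\oplus J_\pm$ fit together outside $B(\delta/2)$. Let $J^0$ be equal to them outside $B(\delta)$ and to $J_\alpha$ near the negative end.

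We allow data $(H,J)$ in which $H$ is a $\tau$-dependent convex combination of $H_1$, $G$ and $H_2$ with $\partial_\tau H\leq0$, and $J$ equals $J^0$ outside a compact set. Let $v$ be a Floer cylinder between two of the orbits in (a). Take $L'>2L$ so large that $J=J^0$ outside $B(L')$ and that $K_1$ is affine in $\rho$ on $\{\rho\geq L'\}$. Lemma \ref{lem:barrier}, applied to the slabs $\{L'<\pm p<L'+1\}$, gives $|p\circ v|\leq L'$.

On $\{\rho>L'\}$ the structure $J$ is a product, and $H$ is the sum of a function of $(\tau,s,p)$ and of $\mu(\tau)\rho$ with $\mu'\leq0$. There the component of $v$ in $(0,\infty)\times\Gamma$ solves Floer's equation for $\mu(\tau)\rho$. So $\rho\circ v$ is subharmonic on $v^{-1}\{\rho>L'\}$ (see \cite[Section 3]{Seidel}), and $\rho\circ v\leq L'$. Thus $v$ lies in $B(L')$.

By Lemma \ref{lem:end}, $v$ lies in a fixed compact set and has bounded gradient. These bounds are uniform in bounded families of allowed data with a common $L'$. Since the action is monotone along cylinders, breaking at $H_1$ or $H_2$ can occur only along the orbits in (a). The usual construction of Floer homology in an action window therefore applies. Transversality is obtained by perturbing $J$ on a compact neighbourhood of these orbits \cite{FHS}. We get complexes $CF(H_1)$ and $CF(H_2)$, generated by the orbits in (a), and a continuation map
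$$\Phi:HF(H_1)\to HF(H_2).$$
It does not depend on the allowed regular homotopy used to define it.

\medskip
\underline{Step 4}: $\Phi$ is not zero.

Use a homotopy which involves only $H_1$ and $H_2$. On the region $\{2\delta\leq p\leq6\delta\}$ it has the form $\epsilon h_0+K^\tau$, where $K^\tau$ is a monotone homotopy between $K_1$ and $K_2$. On this region take $J=j\oplus J'$, where $J'$ is a compactly supported $(\tau,t)$-dependent perturbation of $J_+$ which is regular for $K_1$, $K_2$ and $K^\tau$. This extends to an allowed $J$ on $X$.

Apply Lemma \ref{lem:barrier} to the slabs $\{2\delta<p<3\delta\}$ and $\{5\delta<p<6\delta\}$. It shows that all Floer cylinders between generators lie in $\overline A\times Z_+$. The same argument confines to $\overline A$ the Floer cylinders of $\epsilon h_0$ in $T^*S^1$. So the cylinders in $X$ are exactly the pairs consisting of a cylinder in $T^*S^1$ and a cylinder in $Z_+$. Their linearized operators are direct sums of surjective operators, so the data are regular. Indices add, and orientation lines multiply. As in the K\"unneth formula \cite{Oancea}, we obtain
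$$CF(H_k)=CF(\epsilon h_0)\otimes CF^+_c(K_k).$$
The homotopy is constant in the first factor. Hence $\Phi$ is the tensor product of the identity of $HF(\epsilon h_0)$ with the continuation map $HF^+_c(K_1)\to HF^+_c(K_2)$.

The Hamiltonian $\epsilon h_0$ has small positive slope at infinity, so $HF(\epsilon h_0)\cong H^*(S^1)\neq0$. The second map is non-zero by the choice of $K_1$. Thus $\Phi\neq0$.

\medskip
\underline{Step 5}: $\Phi$ is zero.

Keep the data of Step 4 at $\tau=\pm\infty$, and now use homotopies which pass through $(G,J^0)$ and stay there for $|\tau|\leq\ell$. The bounds of Step 3 do not depend on $\ell$. Suppose that for a sequence $\ell\to\infty$ there are Floer cylinders between generators. Their energies are bounded. So there are unit intervals in $[-\ell,\ell]$ over which the energy tends to zero. By the bounds of Step 3 and elliptic regularity, the middle loops of these intervals subconverge in $C^\infty$ to an orbit of $G$ of action at least $a$. This contradicts (b).

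For large $\ell$ there are therefore no such cylinders. The homotopy is then regular and gives $\Phi=0$. This contradicts Step 4 and proves Theorem \ref{thm:circle}. \qed

\subsection{Forms which are not invariant}
Our theorems also give information on arbitrary $b^m$-contact forms. For $m=1$, the mean drift of a periodic orbit on $Z$ is its Lyapunov exponent in the normal direction.

\begin{corollary}
Let $\alpha$ be any $b^m$-contact form with closed critical set $Z$. Assume that $\dim M=3$, or that $SH^+(Z_+)$ or $SH^+(Z_-)$ is non-zero. Then every number $D$ with $1/\min u<D<1/\max u$ is the mean drift of a non-constant periodic Reeb orbit on $Z$.
\end{corollary}

\begin{proof}
The function $1-Du$ is positive. The vector field $R_{\alpha_0}-D\partial_s$ preserves $\alpha_0$ and $u$, so it is the Reeb vector field of the invariant form $\alpha_0/(1-Du)$. This form has the same Liouville manifolds $Z_\pm$. Apply Theorem \ref{thm:three} or Theorem \ref{thm:high} to it.
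\end{proof}

\section{The Weinstein conjecture for invariant ends}\label{sec:conj}

Every cylinder \eqref{eq:model} occurs in a closed $b^m$-contact manifold. Indeed, let $\zeta$ be a function on $S^1$ with exactly two zeros, near which $\zeta'=\pm1$. Then
\begin{equation}\label{eq:closed}
u\,\frac{dx}{\zeta(x)^m}+\beta\quad\text{on }S^1\times Z
\end{equation}
is a $b^m$-contact form, $\R^+$-invariant near its critical set. The complement of the critical set consists of two copies of $(\R\times Z,\alpha_0)$.

The forms in the next proposition are invariant versions of those used in \cite{Vaugon,Avdek}.

\begin{proposition}\label{prop:model}
\begin{enumerate}
\item For every $\alpha_0$ as in \eqref{eq:model} there is a positive $f\in C^\infty(Z)$ such that the periodic Reeb orbits of $f\alpha_0$ are exactly the loops $\{s\}\times\gamma$, where $\gamma$ is a periodic Reeb orbit of $(\Gamma,\beta|_\Gamma)$.
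\item The boundary of any Liouville domain, with its contact form, is the dividing set $(\Gamma,\beta|_\Gamma)$ of some $\alpha_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k$ be a smooth convex function which vanishes near $0$ and has $k(1)=1$. Put $F=p^2+k(\rho)$.

For (1), regard $F$ as a function on $X$ by Lemma \ref{lem:product}. Along each ray it goes from $0$ to $\infty$, and $r\partial_rF=2p^2+\rho k'(\rho)$ is positive where $F>0$. So $\{F=1\}$ is a graph $r=f$ with $f\in C^\infty(Z)$, and $\lambda$ restricts to $f\alpha_0$ on it. The Reeb vector field is a positive multiple of $X_F=2p\,\partial_s+k'(\rho)R_{\beta|_\Gamma}$. This field preserves $p$. Thus an orbit which closes up in $\R\times Z$ has $p=0$ and $\rho=1$, and there the flow is the Reeb flow of $\Gamma$.

For (2), let $(W,\lambda_W)$ be the completion of the domain, and put $Z=\{F=1\}\subset\R_p\times W$. This is a closed manifold, and $\R\times Z$ is transverse to the Liouville vector field of $T^*\R\times W$. So $p\,ds+\lambda_W$ restricts to a contact form as in \eqref{eq:model}. Its dividing set is $\{p=0,\ \rho=1\}$.
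\end{proof}

When $Z$ is a surface, part (1) gives exactly one family for each component of $\Gamma$. So the count in Theorem \ref{thm:three} is optimal for every invariant contact structure on $\R\times Z$.

\begin{remark}
Invariance cannot be dropped, as is known from \cite{FMOP}. It cannot even be weakened to invariance up to infinite order along $Z$. To see this we use a monotone perturbation, in the spirit of the examples in \cite{dPP}. If $\alpha=e^{\varphi(s)}\alpha_0$, then evaluating $\mathcal L_{\partial_s}\alpha=\varphi'\alpha$ on $R_\alpha$ gives $R_\alpha(e^\varphi u)=\varphi'$. So there are no periodic orbits if $\varphi'$ has no zero. Now multiply \eqref{eq:closed} by $e^{\varphi(x)}$, where $d\varphi$ vanishes only at the zeros of $\zeta$, and to infinite order there.
\end{remark}

These results suggest the following statement.

\begin{conjecture}\label{conj}
If $Z$ is a closed manifold of dimension $2n\geq2$, then every translation-invariant contact form on $\R\times Z$ has a periodic Reeb orbit.
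\end{conjecture}

By \eqref{eq:closed} and Section \ref{sec:prelim}, this is equivalent to the existence of a periodic orbit in $M\setminus Z$ for every closed $b^m$-contact manifold of dimension $2n+1$ which is $\R^+$-invariant near a non-empty critical set. Theorem \ref{thm:three} proves it for $n=1$. In general, Theorem \ref{thm:high} and Proposition \ref{prop:model} place it between two classical statements. A related implication, for orbits on $Z$, is \cite[Lemma 6.6]{dPW}.

\begin{corollary}\label{cor:between}
For each $n\geq1$, each of the following statements implies the next.
\begin{enumerate}
\item Every Liouville domain of dimension $2n$ has $SH^+\neq0$ over some field.
\item Conjecture \ref{conj} holds in dimension $2n+1$.
\item The boundary of every Liouville domain of dimension $2n$ has a periodic Reeb orbit.
\end{enumerate}
\end{corollary}

We leave Conjecture \ref{conj} open for $n\geq2$. When $n=2$, Taubes' theorem gives a periodic orbit on $\Gamma$, but it says nothing about its mean drift. A counterexample in any dimension would give a Liouville domain whose positive symplectic homology vanishes over every field.

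\end{document}
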